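\documentclass[aps,prb,onecolumn,nofootinbib,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Face}{\textsl{Face}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Hardy's Third and Fourth Axioms leave only classical and quantum probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirkpatrick (quant-ph/0302158) argues from a deck of cards that Hardy's relation $K=N^2$
does not separate quantum from classical probability. We determine how far this objection
reaches. For every $r$ there is a classical card theory with $K=M^r$ on every
$M$-dimensional subspace of every system. But if subspaces can be converted, basis to
basis, into systems of the same dimension (Hardy's Axiom 3), then his Axiom 4 leaves only
classical probability and complex quantum theory. Simplicity, continuity, transitivity on
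pure states and unrestricted measurements are not assumed. In the same setting, the
sturdiness postulate of Hardy's later reconstruction is redundant.
\end{abstract}

\maketitle

Hardy~\cite{Hardy01} describes a system by its dimension $N$, the largest number of states
distinguishable in one shot, and by the number $K$ of probabilities needed to fix a state.
His Axiom 3 says that an $M$-dimensional subspace behaves like a system of dimension $M$,
and his Axiom 4 that $N$ and $K$ multiply under composition. These give $K=N^r$. Axiom 5
(continuous reversible transformations between any two pure states) excludes $r=1$, and
Axiom 2 (simplicity) selects $r=2$. Kirkpatrick~\cite{Kirk} objected that a classical deck
with $V$ incompatible variables has $K=NV$, and so can imitate the quantum relation. The
count should be at most $V(N-1)+1$, since the $V$ distributions share one normalization,
but the objection survives: Spekkens's toy theory~\cite{Spekkens} has $K=N^2$ for $N=2^n$.

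Hardy asked whether $r>2$ is possible~\cite{HardyWhy}, and later reconstructions exclude it
by putting other postulates in place of Axiom 2. Daki\'c and Brukner~\cite{DB} and Masanes
and M\"uller~\cite{MM} keep transitivity on pure states, and assume respectively that every
state of a bit is a mixture of two distinguishable ones, or that every mathematically
possible measurement on a bit is allowed. Chiribella, D'Ariano and Perinotti~\cite{CDP} use
purification, which Nakahira~\cite{Nakahira} has recently shown to suffice together with
$K_{AB}=K_AK_B$. Closest to this note is Hardy's second
reconstruction~\cite{Hardy11}. It obtains classical and quantum theory from Axiom 4 and
three postulates: \emph{sharpness} (unit probability pairs the pure states one-to-one with
the effects of maximal measurements), \emph{permutability} (any maximal set of
distinguishable states can be reversibly permuted in any way), and \emph{sturdiness}
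(filters take spanning sets of subspaces to spanning sets of subspaces).

We first strengthen Kirkpatrick's example, to show that the relation $K=N^r$ is compatible
with a classical mechanism even when it is imposed on all subspaces and composites. We then
prove the main result, that Axioms 3 and 4, in the form stated below, admit exactly two
theories.

The setting is the usual operational one. The states of a system $A$ span a real vector
space $L_A$ of finite dimension $K_A$, its effects span the dual, and $u$ is the effect
equal to $1$ on every state. The trivial system has $L=\mathbb{R}$. An \emph{instrument}
from $A$ to $B$ is a finite family of linear maps $L_A\to L_B$, its \emph{operations}, each
taking states to nonnegative multiples of states, whose sum preserves $u$. A \emph{channel}
is an instrument with one outcome. States are the channels from the trivial system;
measurements are the instruments to it, and effects are their operations. A theory
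specifies the allowed instruments. These include doing nothing, discarding, exchanging two
systems, and tossing coins of any bias. They are closed under parallel composition,
sequential composition (the later instrument may depend on the earlier outcome), merging of
outcomes, and limits.

Each system comes with a \emph{basis}: $N_A$ states $\omega_x$, $x\in X_A$, and a
measurement with $e_x(\omega_y)=\delta_{xy}$. (If several bases are of interest, count the
system once for each.) As in Ref.~\onlinecite{HardyWhy}, every $N=1,2,\dots$ occurs. Axiom
4 is assumed throughout, in this form: $L_{AB}=L_A\otimes L_B$, parallel composition is the
tensor product, and the basis of $AB$ is the product of the bases. A state is
\emph{supported on} $I\subseteq X_A$ if $e_x$ vanishes on it for all $x\notin I$, and
$L(I)$ is the span of such states.

Fix an integer $r\ge1$ and consider the following classical system.
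\begin{quote}
A box holds one card $c\in X^r$, where $|X|=N\ge2$; call $c_1$ its \Face. A box can be read
once, in either of two ways. The sharp reading shows the \Face. The blurred reading shows
the whole card with probability $\frac12$, and otherwise a uniformly random card. A system
is a row of boxes, and its $X$ is the product of theirs.
\end{quote}
It remains to say which distributions of cards can be prepared. For one box, let
$w_{(x,\dots,x)}$ be the uniform distribution on the cards of \Face\ $x$, and let
$w_p=\delta_p-\delta_{(p_1,\dots,p_1)}$ for nonconstant $p\in X^r$. For a row take tensor
products. The $w_p$ are a basis of $\mathbb{R}^{X^r}$. Each is carried by the cards of
\Face\ $p_1$, has entries of modulus at most $1$, and sums to zero unless $p$ is constant.
Write $\sigma=\sum_p\sigma_pw_p$ and $\sigma_x=\sigma_{(x,\dots,x)}$. Call $\sigma$
\emph{mild} if the $\sigma_x$ form a probability distribution and
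\begin{equation}\label{mild}
 |\sigma_p|\le N^{-2r-1}\min_j\sigma_{p_j}\qquad\text{for all nonconstant }p .
\end{equation}
Then $\sigma(c)\ge(N^{1-r}-N^{-r-2})\,\sigma_{c_1}$, so $\sigma$ is a probability
distribution, positive on every card whose \Face\ can occur. The states are the mixtures of
products of mild distributions, over all partitions of the row. The instruments are those
generated by these preparations and the two readings.

To see that this is a theory, we need only check that reading one box $B$ of a mild
$\sigma$ on $AB$ leaves a multiple $\sigma'$ of a mild distribution on $A$; limits are
harmless because the set of states is compact. For the sharp reading this is immediate. For
the blurred reading put $t_x=\sum_y\sigma_{(x,y)}$. Then $\sigma'_x\ge\frac12N_B^{-r}t_x$,
while for nonconstant $p$
\[
 |\sigma'_p|\le\sum_q|\sigma_{(p,q)}|\le N_B^{r}(N_AN_B)^{-2r-1}\min_j t_{p_j}
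 \le N_A^{-2r-1}\min_j\sigma'_{p_j}.
\]

Distinguishable states have no card in common, hence no \Face\ in common. So the dimension
is $N$, and the $w_{(x,\dots,x)}$ are the only basis. By (\ref{mild}), a state supported on
$I$ has $\sigma_p=0$ unless $p\in I^r$. Conversely, a small multiple of any nonconstant
such $w_p$ can be added to the uniform mixture over $I$. Thus $\dim L(I)=|I|^r$ for every
subspace of every system. For $r=2$, all these counts are those of quantum mechanics,
although each box holds a definite card and is read locally.

Axiom 3 asks for more than a count. We take ``behaves like'' to mean that each of the two
systems can be converted into the other, as in the ideal compression of
Ref.~\onlinecite{CDP}, with the given distinguishable states serving as the basis:
\begin{quote}
\textbf{Axiom 3.} If $I\subseteq X_A$ and $N_B=|I|$, there are a bijection $j:X_B\to I$ and
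channels $E:B\to A$, $D:A\to B$ such that $DE=1$, $e_{jy}E=e_y$ for all $y$, and $E$ maps
the states of $B$ onto the states supported on $I$.
\end{quote}
This concerns a single basis of each system, and says nothing of other pure states. We use
only two consequences:
\begin{quote}
(S) $\omega_x$ is the only state on which $e_x=1$.

(P) For each permutation $\pi$ of $X_A$ there is a reversible channel $U$ with
$e_{\pi x}U=e_x$ for all $x$.
\end{quote}
For (S), take $B$ trivial. For (P), let $N=N_A\ge2$, name two labels $0$ and $1$, and let
$I$ consist of the $N$ labels of $A^{\otimes N}$ having a single $1$ and $0$ elsewhere.
Encode $A$ onto $I$. The permutations $\tau$ of the factors induce every permutation of $I$
and preserve the states supported there. So $U=D\tau E$ satisfies $EU=\tau E$, has the
inverse $D\tau^{-1}E$, and effects $\pi=j^{-1}\tau j$.

\begin{quote}
\textbf{Theorem.} A theory satisfying Axiom 4, (S) and (P), and in particular one
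satisfying Axioms 3 and 4, is one of the following.

(i) Classical probability: $L_A=\mathbb{R}^N$ for every system, and the instruments are
exactly the families of nonnegative matrices with stochastic sum.

(ii) Quantum theory: $L_A$ is the space of complex Hermitian $N\times N$ matrices for every
system, and the instruments are exactly the families of completely positive maps with
trace-preserving sum.
\end{quote}
The proof has five steps. The first three show that states are tensors with $r$ indices, on
which permutations act index by index. The fourth builds an experiment with a negative
probability unless $r=1$, or $r=2$ and the tensors are Hermitian. The fifth uses the same
experiment to generate all quantum operations.

\medskip\noindent\emph{1. Copying gives a commutative algebra of dimension $K$.}
A state $\sigma$ of $AB$ supported on $X_A\times\{y\}$ has the form $\rho\otimes\omega_y$.
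Indeed, for each effect $g$, the vector $(g\otimes1)\sigma$ is a multiple of $\omega_y$ by
(S), and effects span the dual. Given any function $f:X_A\to X_B$, choose by (P) a
reversible $U$ on $AB$ whose permutation takes $(x,y)$ to $(x,fx)$ for one fixed $y$, and
put $\Gamma_f\rho=U(\rho\otimes\omega_y)$. (Hardy~\cite{Hardy11} builds filters in this
way.) The channel $\Gamma_f$ has the channel $(1\otimes u)U^{-1}$ as a left inverse, and
$(e_x\otimes e_{fx})\Gamma_f=e_x$. By the opening remark its range is all of
$L\{(x,fx)\}$. For the same reason, with a further system present, $1\otimes\Gamma_f$ maps
any $L(I)$ onto $L\{(z,x,fx):(z,x)\in I\}$. With $L=L_A$ and
$\Delta=\Gamma_{\mathrm{id}}$ we therefore have
\begin{equation}\label{W}
 W:=L\{(x,x)\}=\Delta L,\qquad
 W_3:=L\{(x,x,x)\}=(1\otimes\Delta)W=(\Delta\otimes1)W .
\end{equation}
Both spaces are invariant under permutations of the factors.

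Call an operation $a$ on $A$ \emph{diagonal} if each $e_xa$ is a multiple of $e_x$. The
diagonal operations span a real algebra $\D_A$ containing $1$. Acting on one factor of a
composite, its elements preserve every $L(I)$. Hence, for $a\in\D_A$ and $b\in\D_B$, the
equations
\begin{equation}\label{lm}
 (a\otimes1)\Gamma_f=\Gamma_f\,\lambda(a),\qquad (1\otimes b)\Gamma_f=\Gamma_f\,\mu(b)
\end{equation}
define unital algebra homomorphisms $\lambda,\mu$ with commuting ranges. These ranges lie
in $\D_A$: the left inverse of $\Gamma_f$ shows that diagonal operations go to operations,
and applying $e_x\otimes e_{fx}$ shows that these are diagonal. For $g\in L^*$ put
$s_g=(1\otimes g)\Delta$. If $g$ is an effect, (S) gives $e_xs_g=g(\omega_x)e_x$. So every
$s_g$ lies in $\D_A$.

The \emph{support} of a space of tensors in one factor is the span of its contractions with
functionals on the others. Let $Y=\sum_gs_gL$ be the support of $W$ in either factor, so
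that $W\subseteq Y\otimes Y$. We claim that $Y=L$. Since $\Delta$ is injective,
$W_3=(1\otimes\Delta)W$ has support $Y$ in the first factor, and by symmetry in the second.
Since $W_3=(\Delta\otimes1)W$, its support in the first two factors together is $\Delta Y$.
Thus $\Delta Y$ has support $Y$ in each of its factors; in particular $\sum_gs_gY=Y$.

Every $a\in\D_A$ preserves $Y$, because $a\otimes1$ preserves $W$. Let $\D'$ be the algebra
of restrictions to $Y$, and take $f=\mathrm{id}$ in (\ref{lm}). By the last paragraph, the
conditions $\lambda(a)Y=0$, $aY=0$ and $\mu(a)Y=0$ are equivalent. So $\lambda$ and $\mu$
induce injective endomorphisms, hence automorphisms, of the finite-dimensional algebra
$\D'$. Their ranges commute, so $\D'$ is commutative.

Given $a$, choose $b$ with $\mu(b)=\lambda(a)$ on $Y$; then $as_g=s_{gb}$ on $Y$. The
restrictions of the $s_g$ thus form an ideal of $\D'$, and its annihilator is zero because
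$\sum_gs_gY=Y$. In a finite-dimensional commutative algebra every proper ideal has a
nonzero annihilator. So this ideal is $\D'$, and some $s_h$ is the identity on $Y$. Now let
$w\in W$. By (\ref{W}), $(1\otimes\Delta)w=(\Delta\otimes1)w'$ for some $w'\in W$. Applying
$h$ to the third factor gives
\[
 w=(1\otimes s_h)w=\Delta\,(1\otimes h)w'\in\Delta Y .
\]
Hence $\Delta L=\Delta Y$, and $Y=L$ as claimed.

It follows that $\D_A=\D'$ is commutative and consists of the $s_g$. The map
$g\mapsto s_g$ is injective, since $W$ has full support. So $\dim\D_A=K_A$. As $\D_{AB}$
contains $\D_A\otimes\D_B$, Axiom 4 gives
\begin{equation}\label{prod}
 \D_{AB}=\D_A\otimes\D_B .
\end{equation}

\medskip\noindent\emph{2. The characters of $\D_A$ are $r$-tuples of labels.}
The map $\lambda$ of (\ref{lm}) is injective for every $f$. Indeed, effects on the middle
factor take $L\{(x,x,fx)\}=(1\otimes\Gamma_f)W$ into $L\{(x,fx)\}$. If $a\otimes1$ kills
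the latter space, then $a\otimes1\otimes1$ kills the former, so $a\otimes1$ kills $W$ and
$a=0$. Thus there is a homomorphism $f^*=\lambda^{-1}\mu:\D_B\to\D_A$, characterized by
\begin{equation}\label{star}
 f^*b\otimes1=1\otimes b\quad\text{on }L\{(x,fx)\}.
\end{equation}
This identity persists when further factors are present, on any $L(I)$ such that the label
of $B$ is $f$ of the label of $A$ throughout $I$; to see this, apply effects to the further
factors. Taking $I=\{(x,fx,f'fx)\}$, itself the graph of a function, gives
$(f'f)^*=f^*f'^*$. Then $\mathrm{id}^*$ is an idempotent automorphism, so it is the
identity. Taking $I=\{(x,y,x)\}$ shows that the projection $X_A\times X_B\to X_A$ induces
$a\mapsto a\otimes1$, and likewise for the other projection.

By (\ref{prod}), then, we have a contravariant functor that takes finite products of label
sets to coproducts of commutative algebras. Any group law on $X_A$ therefore makes $\D_A$ a
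Hopf algebra. By Cartier's theorem~\cite{Waterhouse}, a finitely generated commutative Hopf
algebra over a field of characteristic zero has no nonzero nilpotents. So
$\D_A\otimes\mathbb{C}\cong\mathbb{C}^{K_A}$, and the set $P(A)$ of characters
$\D_A\to\mathbb{C}$ has $K_A$ elements. A function $f$ acts on characters by
$P(f)p=p\circ f^*$, and $P(AB)=P(A)\times P(B)$.

The form of $P$ now follows by the standard argument for Boolean powers~\cite{Foster}. Let
$Q$ be a system with labels $\{0,1\}$. The Boolean operations on labels make $P(Q)$ a finite
Boolean algebra, so $P(Q)\cong\{0,1\}^r$, where $r\ge1$ because $K_Q\ge2$. Every function
between strings of bits is composed of Boolean operations, and so acts separately in each of
the $r$ places. For any $A$, embed $X=X_A$ in strings of bits by a map $\iota$ with a left
inverse $\kappa$. Then $P(\iota)$ is injective and has the same range as $P(\iota\kappa)$,
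namely $(\iota X)^r$. This gives an identification
\[
 P(A)=X_A^{\,r},\qquad P(f)(p_1,\dots,p_r)=(fp_1,\dots,fp_r).
\]
The second formula holds because, if $\iota'$ is the embedding of $X_B$, then
$\iota'f=(\iota'f\kappa)\iota$ and $\iota'f\kappa$ is a function between strings of bits.
Complex conjugation of characters commutes with every $P(f)$, so it is an automorphism of
the Boolean algebra $P(Q)$. It therefore acts on every $X_A^{\,r}$ by one and the same
permutation $\theta$ of the $r$ places, with $\theta^2=1$.

\medskip\noindent\emph{3. Permutations can be made free of phases.}
The complexification of $L_A$ is a faithful module of dimension $K_A$ over
$\mathbb{C}^{K_A}$. So it is a direct sum of joint eigenlines $\ell_p$, one for each
$p\in X^r$, and $\ell_{(p,q)}=\ell_p\otimes\ell_q$ in a composite. Applying (\ref{star}) to
the function from the trivial system that selects $x$ shows that $\omega_x$ spans
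$\ell_{(x,\dots,x)}$. The operation $\omega_xe_x$ is diagonal, so it preserves each line;
hence $e_x$ vanishes on all the other lines.

Let $U$ effect $\pi$ as in (P). Then $(1\otimes U)W=L\{(x,\pi x)\}$, and $U^{-1}bU\in\D_A$
for $b\in\D_A$. So (\ref{star}) and $\mathrm{id}^*=1$ give $\pi^*b=U^{-1}bU$, whence
$U\ell_p=\ell_{\pi p}$. In particular, from its construction, $\Delta$ maps $\ell_p$ onto
$\ell_p\otimes\ell_p$. There is thus a unique nonzero $v_p\in\ell_p$ with
$\Delta v_p=v_p\otimes v_p$. (Bases are recovered from copying maps in a similar way in
Ref.~\onlinecite{CPV}.) By uniqueness,
\[
 v_{(x,\dots,x)}=\omega_x,\qquad \overline{v_p}=v_{\theta p}.
\]
Also, $u(v_p)$ is $1$ for constant $p$ and $0$ otherwise. On a composite we may, and do,
take $\Delta$ to be the product of the copying maps of its parts, so that
$v_{(p,q)}=v_p\otimes v_q$.

Write $Uv_p=c_pv_{\pi p}$, and let $D$ be a channel with $D\Delta=1$. The channel
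$U'=D(U^{-1}\otimes U^{-1})\Delta$ takes $v_{\pi p}$ to $c_p^{-2}v_p$. So $UU'U$ is an
allowed channel that acts exactly as
\begin{equation}\label{exact}
 v_p\mapsto v_{\pi p}.
\end{equation}

\medskip\noindent\emph{4. Positivity restricts $r$ and $\theta$.}
Take $X=\mathbb{Z}_N$ with $N\ge2$, and $\zeta=e^{2\pi i/N}$. The states are convex and
span $L$, so some state $\alpha=\sum_q\alpha_qv_q$ has every $\alpha_q\ne0$. By mixing it
with basis states we can arrange that also $e_x(\alpha)=1/N$ for all $x$. Adjoin to the
system a second one in the state $\alpha$, apply (\ref{exact}) for $(x,y)\mapsto(x+y,y)$,
and apply a functional $g$ to the second system. The resulting map is
$T_gv_p=\sum_q\alpha_q\,g(v_q)\,v_{p+q}$. For $k\in\mathbb{Z}_N^{\,r}$ it has the
eigenvector and eigenvalue
\[
 \varphi_k=\sum_p\zeta^{k\cdot p}v_p,\qquad
 m_g(k)=\sum_q\alpha_q\,g(v_q)\,\zeta^{-k\cdot q}.
\]
Since no $\alpha_q$ vanishes, $g\mapsto m_g$ is a bijection from complex functionals to
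complex functions of $k$. We have $\overline{\varphi_k}=\varphi_{\bar k}$ with
$\bar k=-\theta k$, so $g$ is real exactly when $m_g(\bar k)=\overline{m_g(k)}$ for all
$k$. Moreover $m_u$ is the indicator of $Z=\{k:k_1+\dots+k_r=0\}$, and
$u(\varphi_k)=Nm_u(k)$.

The effects form a convex set that contains $0$, spans $L^*$, and is symmetric about $u/2$.
So $u/2$ is an interior point. For each real $h$ and small $\varepsilon>0$, the pair
$(u\pm\varepsilon h)/2$ is therefore a measurement, and
\begin{equation}\label{weak}
 T_\pm=\tfrac12\,(T_u\pm\varepsilon T_h)
\end{equation}
is an allowed instrument.

Suppose that $\bar k\ne k$ for some $k\in Z$; note that $\bar k\in Z$ too. Choose the real
$h$ with $m_h(k)=i$, $m_h(\bar k)=-i$, and $m_h=0$ elsewhere. Prepare
$\omega_0=N^{-r}\sum_l\varphi_l$ and apply (\ref{weak}) $n$ times. The probability that
every outcome is $+$ is
\[
 u(T_+^{\,n}\omega_0)=2^{-n}N^{1-r}\left[N^{r-1}-2+2\,\mathrm{Re}\,(1+i\varepsilon)^n\right].
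\]
The number $1+i\varepsilon$ has modulus greater than $1$ and argument in $(0,\pi/2)$, so
this expression is negative for some $n$, which is impossible. Hence $\theta k=-k$ for all
$k\in Z$.

Now take $N=3$. If $r\ge2$, the choice $k=(1,-1,0,\dots,0)$ shows that $\theta$ exchanges
the first two places. If $r\ge3$, the choice $k=(1,0,-1,0,\dots,0)$ shows that it also
exchanges the first and third, a contradiction. So either $r=1$, or $r=2$ and $\theta$
exchanges the two places.

\medskip\noindent\emph{5. All the instruments are present.}
If $r=1$, the $\omega_x$ span $L$ and the $e_x$ are the dual basis. Every operation then
has a nonnegative matrix. Every family of such matrices with stochastic sum is realized by
measuring the basis, tossing coins and preparing a basis state. This is case (i).

If $r=2$, write $v_{(x,y)}=\ket{x}\bra{y}$. Then $L$ consists of the Hermitian matrices,
$u$ is the trace, and (\ref{exact}) is conjugation by a permutation matrix. Let
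$\ket{\hat k}=N^{-1/2}\sum_x\zeta^{kx}\ket{x}$ and
$\Pi_k\rho=\ket{\hat k}\bra{\hat k}\rho\ket{\hat k}\bra{\hat k}$. Since
$\varphi_{(k,-l)}=N\ket{\hat k}\bra{\hat l}$, taking $m_h$ to be the indicator of $(k,-k)$
turns (\ref{weak}) into
\[
 T_\pm=\tfrac12(1\pm\varepsilon)\,\Pi_k+\tfrac12\sum_{l\ne k}\Pi_l .
\]
This is a weak nondemolition measurement, and repetition makes it sharp~\cite{BB}. Apply it
$n$ times and record only whether the frequency of $+$ exceeds $\frac12+\frac\varepsilon4$.
By the law of large numbers the resulting instrument tends to
$(\Pi_k,\sum_{l\ne k}\Pi_l)$, which is therefore allowed. Doing this for each $k$ in turn
gives the instrument $(\Pi_0,\dots,\Pi_{N-1})$. Applying that to $\omega_0$ shows that each
$\ket{\hat k}\bra{\hat k}$ is a state.

Two standard constructions of quantum computing finish the work. The first is phase
kickback~\cite{CEMM}. Adjoin a system of dimension $M$ in the state $\ket{\hat1}$, and apply
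$(x,y)\mapsto(x,y+a_x)$ with any $a_x\in\mathbb{Z}_M$. This multiplies $\ket{x}$ by
$e^{-2\pi ia_x/M}$. Letting $M$ grow, we obtain every diagonal unitary, on every system.

The second is one-step teleportation~\cite{ZLC}. Adjoin a copy of the system in the state
$\ket{\hat0}$, apply the diagonal unitary with entries $\zeta^{xy}$, measure the first
system in the basis $\ket{\hat k}$, and discard it. On outcome $k$ this takes $\ket{x}$ to
$N^{-1/2}\zeta^{-kx}\ket{\hat x}$, and a shift of the labels by $-k$ removes the phase. So
the Fourier transform $F:\ket{x}\mapsto\ket{\hat x}$ is allowed.

The allowed unitaries form a closed subsemigroup, hence a closed subgroup, of the compact
group $U(N)$. Its Lie algebra contains the diagonal subalgebra, so it is the sum of that
subalgebra and some of the root planes, of which there is one for each pair $\{x,y\}$. At
least one plane occurs, since $F\ket{0}\bra{0}F^\dagger$ is not diagonal. By permutation all
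occur, and the group is $U(N)$.

Every quantum instrument can be made from ancillas in basis states, a unitary, a basis
measurement and merging of outcomes~\cite{NC}, so every one is allowed. Conversely, all
projectors are now effects, so all states are positive matrices. An allowed operation
applied to half of a maximally entangled state thus gives a positive matrix, and so the
operation is completely positive by Choi's criterion~\cite{Choi}. This is case (ii), and the
theorem is proved. \hfill$\square$

\medskip
The theorem also shortens Hardy's second list of postulates. Take all maximal measurements
as bases. By sharpness, the face on which $e_x=1$ contains only one pure state, which gives
(S). If $U$ is reversible and $U\omega_x=\omega_{\pi x}$, then the $e_{\pi x}U$ form a
maximal measurement with $e_{\pi x}U\omega_x=1$, so $e_{\pi x}U=e_x$ by sharpness again.
Thus permutability gives (P). In the present setting, where mixtures and classical control
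are allowed, sturdiness therefore follows from the other postulates. Nor have we used the
part of sharpness that assigns a maximal effect to every pure state.

The reading of Axiom 3 matters. Masanes and M\"uller~\cite{MM} require only that a subspace
be equivalent to a smaller system, without requiring a physical conversion that matches
basis with basis. We have not shown that this weaker form suffices without their other
requirements. The card theories show that equality of $K$ alone does not suffice: they
satisfy Axiom 4 and (S), and for $r\ge2$ they fail (P).

A classical mechanism can thus reproduce $K=N^2$, or any $K=N^r$, on every subspace of every
system. Under Axioms 3 and 4, however, Axiom 2 has nothing to select, and Axiom 5 can be
replaced by the existence of a single system with $K>N$.

\renewcommand{\refname}{\sc References}
\begin{thebibliography}{99}
\footnotesize
\bibitem{Hardy01} L.~Hardy, ``Quantum theory from five reasonable axioms,''
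quant-ph/0101012.
\bibitem{Kirk} K.~A. Kirkpatrick, ``Hardy's Second Axiom is insufficiently general,''
quant-ph/0302158.
\bibitem{Spekkens} R.~W. Spekkens, ``Evidence for the epistemic view of quantum states: A
toy theory,'' Phys. Rev. A \textbf{75}, 032110 (2007).
\bibitem{HardyWhy} L.~Hardy, ``Why quantum theory?'' quant-ph/0111068.
\bibitem{DB} B.~Daki\'c and \v{C}.~Brukner, ``Quantum theory and beyond: Is entanglement
special?'' arXiv:0911.0695.
\bibitem{MM} Ll.~Masanes and M.~P. M\"uller, ``A derivation of quantum theory from physical
requirements,'' New J. Phys. \textbf{13}, 063001 (2011), arXiv:1004.1483.
\bibitem{CDP} G.~Chiribella, G.~M. D'Ariano and P.~Perinotti, ``Informational derivation of
quantum theory,'' Phys. Rev. A \textbf{84}, 012311 (2011).
\bibitem{Nakahira} K.~Nakahira, ``Two operational principles single out quantum theory,''
arXiv:2605.23217.
\bibitem{Hardy11} L.~Hardy, ``Reformulating and reconstructing quantum theory,''
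arXiv:1104.2066; ``Reconstructing quantum theory,'' arXiv:1303.1538.
\bibitem{Waterhouse} W.~C. Waterhouse, \emph{Introduction to Affine Group Schemes}
(Springer, 1979), Sec.~11.4.
\bibitem{Foster} A.~L. Foster, ``Generalized `Boolean' theory of universal algebras,''
Math. Z. \textbf{58}, 306 (1953).
\bibitem{CPV} B.~Coecke, D.~Pavlovic and J.~Vicary, ``A new description of orthogonal
bases,'' Math. Struct. Comput. Sci. \textbf{23}, 555 (2013).
\bibitem{BB} M.~Bauer and D.~Bernard, ``Convergence of repeated quantum nondemolition
measurements and wave-function collapse,'' Phys. Rev. A \textbf{84}, 044103 (2011).
\bibitem{CEMM} R.~Cleve, A.~Ekert, C.~Macchiavello and M.~Mosca, ``Quantum algorithms
revisited,'' Proc. R. Soc. Lond. A \textbf{454}, 339 (1998).
\bibitem{ZLC} X.~Zhou, D.~W. Leung and I.~L. Chuang, ``Methodology for quantum logic gate
construction,'' Phys. Rev. A \textbf{62}, 052316 (2000).
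\bibitem{NC} M.~A. Nielsen and I.~L. Chuang, \emph{Quantum Computation and Quantum
Information} (Cambridge University Press, 2000), Chap.~8.
\bibitem{Choi} M.-D. Choi, ``Completely positive linear maps on complex matrices,'' Linear
Algebra Appl. \textbf{10}, 285 (1975).
\end{thebibliography}

\end{document}
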